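\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{chudnovsky}{Chudnovsky Conjecture}

\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\wdc{\widehat{\alpha}}

\begin{document}

\title{An elementary proof of a containment result in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dumnicki and
Tutaj-Gasi\'nska that $I^{(nm)}\subset M^{(n-1)m}I^m$ for the ideal $I$ of
$s\geq 2^n$ general points in $\PP^n$. It rests on one linear inequality for
a star configuration with an extra point. The same argument covers all
$s\geq n+2$, in every dimension and every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be an infinite field, let $I\subset\FF[x_0,\dots,x_n]$ be the ideal
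of a finite set $X$ of points in $\PP^n=\PP^n(\FF)$, and put
$M=(x_0,\dots,x_n)$. The symbolic power $I^{(m)}=\bigcap_{P\in X}I_P^m$ is
generated by the forms of multiplicity at least $m$ at each point of $X$.
Writing $\alpha(J)$ for the least degree of a nonzero form in an ideal $J$,
the \emph{Waldschmidt constant} of $I$ is
$$\wdc(I)=\inf_{m\geq 1}\frac{\alpha(I^{(m)})}{m}.$$
The following estimate was proposed in \cite{Chu}.

\begin{chudnovsky}
Every ideal $I$ of points in $\PP^n$ satisfies
$$\wdc(I)\geq\frac{\alpha(I)+n-1}{n}.$$
\end{chudnovsky}

By theorems of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and
Huneke \cite{HoHu}, one always has $I^{(nm)}\subset I^m$. Harbourne and
Huneke \cite{HaHu} conjectured the refinement
\begin{equation}\label{cont}
I^{(nm)}\subset M^{(n-1)m}I^m,
\end{equation}
which implies the Chudnovsky Conjecture, and proved it for general points in
$\PP^2$. Dumnicki \cite{Du} settled general points in $\PP^3$, and at most
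$n+1$ general points in $\PP^n$. Dumnicki and Tutaj-Gasi\'nska \cite{DT} then
proved \eqref{cont} for $s\geq 2^n$ general points. They combine the bound
$\wdc(I)\geq\lfloor\sqrt[n]{s}\rfloor$ for very general points with binomial
estimates, the earlier results for $n\leq 3$, a Cremona argument for
$71\leq s\leq 80$ in $\PP^4$, and a criterion from \cite{HaHu} based on
\cite{ELS,HoHu}.

More is known now. Fouli, Mantero and Xie \cite{FMX} proved the Chudnovsky
Conjecture for any number of very general points. Bisui and Nguyen \cite{BN},
extending \cite{BGHN} by Cremona reductions, obtained \eqref{cont} for any
number of general points, on one open set for all large $m$. H\`a and
Sivakumar \cite{HS} used the Frobenius map to prove the Chudnovsky Conjecture
and Demailly's generalization of it for all finite sets in characteristic
zero; see \cite{PS} for positive characteristic. Malara \cite{Mal} deduced
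that, for general points, one open set serves for all $m$ in \eqref{cont}.
His proof takes as input the estimates of \cite{BN} and the separate results
for small $n$ and small $s$.

The purpose of this note is a direct proof of the theorem of \cite{DT}, in
the following form.

\begin{theorem}\label{main}
Let $m\geq 0$ be an integer, and assume that $s\geq 2^n$ or $s\geq n+2$. Then
the ideal $I$ of $s$ general points in $\PP^n$ satisfies
$$I^{(nm)}\subset M^{(n-1)m}I^m.$$
Consequently, $s$ very general points satisfy the Chudnovsky Conjecture.
\end{theorem}

As in \cite{DT}, the exponent is fixed first: \emph{general} refers to a
nonempty Zariski open subset of $(\PP^n)^s$ which may depend on $m$, and
\emph{very general} to a countable intersection of such sets. We do not
reprove the uniformity in $m$ obtained in \cite{Mal}.

The new ingredient is Theorem \ref{star}, which replaces all the estimates
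and special cases of \cite{DT} by one induction. It builds on the computation
of the Waldschmidt constant of a star configuration by Bocci and Harbourne
\cite{BH}. Specialization to a star was used in \cite{FMX}, where it gives
\eqref{cont} for $s=\binom tn$. We show that a single extra point raises the
bound from $t/n$ to $(t+1)/n$, which is exactly what is needed for all $s$ up
to $\binom{t+1}n$. The passage from such a bound to \eqref{cont} is standard,
but we prove it too, by Lagrange interpolation. Thus none of the results
quoted above is used.

\section{A bound from star configurations}

Let $H_1,\dots,H_t$ be $t\geq n+1$ hyperplanes in $\PP^n$, no $n+1$ of which
have a common point. Any $n$ of them meet in one point. These $\binom tn$
points form the \emph{star configuration} $S$, and each of them lies on
exactly $n$ of the hyperplanes. Below, a lower bound on a multiplicity may be
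zero or negative, in which case it imposes no condition.

\begin{theorem}\label{star}
There is a nonempty open set
$U\subset\PP^n\setminus(H_1\cup\dots\cup H_t)$ with the following property.
If $Q\in U$, $a,b\in\mathbb Z$, and a nonzero form $F$ of degree $d$ has
multiplicity at least $a$ at each point of $S$ and at least $b$ at $Q$, then
$$nd\geq ta+b.$$
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$, take $U=\PP^1\setminus S$ and count the
roots of $F$.

Let $n\geq 2$. On each $H_i\cong\PP^{n-1}$ the other $t-1$ hyperplanes cut
out the star configuration $S\cap H_i$. Let $U_i\subset H_i$ be the open set
given by the inductive hypothesis. Since $t\geq n+1$, we can pick a point
$P_i\in S\setminus H_i$. Let $U$ be the set of points
$Q\notin H_1\cup\dots\cup H_t$ such that, for every $i$, the line $P_iQ$
meets $H_i$ in a point $Q_i\in U_i$. Projection from $P_i$ onto $H_i$ is
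surjective, so $U$ is a finite intersection of nonempty open sets. Hence it
is open and nonempty.

Now let $Q$ and $F$ be as in the statement. If $F$ vanishes on all the $H_i$,
divide it by the product of their equations. This replaces $(d,a,b)$ by
$(d-t,a-n,b)$ and leaves $nd-ta-b$ unchanged. After finitely many divisions
we may therefore assume that $F|_{H_i}\neq 0$ for some $i$.

It is classical that $F$ has multiplicity at least $a+b-d$ at every point of
the line $P_iQ$. Indeed, take coordinates with $P_i=(1:0:\dots:0)$ and
$Q=(0:1:0:\dots:0)$. Each monomial of $F$ has degree at most $d-a$ in $x_0$
and at most $d-b$ in $x_1$, hence at least $a+b-d$ in $x_2,\dots,x_n$.

So the nonzero form $F|_{H_i}$ has multiplicity at least $a$ at each point of
$S\cap H_i$ and at least $a+b-d$ at $Q_i\in U_i$. The inductive hypothesis
gives
$$(n-1)d\geq (t-1)a+(a+b-d),$$
that is, $nd\geq ta+b$.
\end{proof}

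\begin{corollary}\label{bound}
Let $t\geq n+1$, $s>\binom tn$ and $k\geq 1$. The ideal $I$ of $s$ general
points in $\PP^n$ satisfies
$$\alpha(I^{(k)})\geq\frac{(t+1)k}{n}.$$
In particular, $\wdc(I)\geq (t+1)/n$ for $s$ very general points.
\end{corollary}

\begin{proof}
Fix one of the finitely many degrees $d<(t+1)k/n$. Vanishing to order $k$ at
$s$ points is a system of linear equations for a form of degree $d$, and the
entries of its matrix are polynomials in the coordinates of the points. So
the $s$-tuples for which zero is the only solution form an open set. By
Theorem \ref{star} with $a=b=k$, this set contains every $s$-tuple which
includes $S$ and a point of $U$. Hence it is nonempty.
\end{proof}

For example, $n=4$ and $t=8$ give the bound $9/4$ for $71$ points, the case
treated separately in \cite{DT}.

\section{An interpolation lemma}

The next lemma is known. It follows from the bound on the regularity of
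powers due to Geramita, Gimigliano and Pitteloud \cite{GGP} and to Chandler
\cite{Cha}; compare \cite{BH} and \cite[Lemma 3.1]{Mal}. Here is a direct
proof.

\begin{lemma}\label{interpolation}
Let $I$ be the ideal of a finite set $X\subset\PP^n$ which imposes
independent conditions on forms of degree $r$. Then every form $F\in I^{(m)}$
of degree $d\geq m(r+1)$ lies in $M^{d-m(r+1)}I^m$.
\end{lemma}

\begin{proof}
Choose coordinates so that $x_0$ vanishes at no point of $X$, and put
$f=F(1,x_1,\dots,x_n)$. Let $A_e$ be the space of polynomials in
$x_1,\dots,x_n$ of degree at most $e$. Let $V\subset A_{r+1}$ consist of
those vanishing on $X$, and $T_P\subset A_1$ of those vanishing at $P$. A
product of subspaces means the span of the products of their elements, and a
zeroth power is $\FF$. For $0\leq k\leq m$ set
$$W_k=A_{d-k(r+1)}V^k.$$
We have $f\in W_0$. It suffices to prove $f\in W_m$ and homogenize.

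By hypothesis, for each $P\in X$ there is $L_P\in A_r$ equal to $1$ at $P$
and to $0$ on the rest of $X$. Then $L_PT_P\subset V$, and
\begin{equation}\label{lagrange}
h\equiv\sum_{P\in X}h(P)L_P \pmod V\qquad\text{for }h\in A_{r+1}.
\end{equation}
This is the case $e=0$ of
\begin{equation}\label{division}
A_{r+1+e}=\sum_{P\in X}\FF L_P+A_eV\qquad (e\geq 0).
\end{equation}
The other cases follow on multiplying repeatedly by $A_1$, because
$A_1L_P\subset A_{r+1}$.

Next we show that $L_PV\subset L_P^2T_P+V^2$. Take $P$ as the origin and
write $v\in V$ as $\sum_i x_ih_i$ with $h_i\in A_r$. Since $L_Px_i\in V$,
applying \eqref{lagrange} to each $h_i$ gives
$$L_Pv\equiv\sum_{Q\in X}L_PL_Q\lambda_Q \pmod{V^2},
\qquad\text{where }\lambda_Q=\sum_i h_i(Q)x_i.$$
Here $\lambda_Q\in T_P\cap T_Q$, as $\lambda_Q(Q)=v(Q)=0$. The term with
$Q=P$ lies in $L_P^2T_P$. For $Q\neq P$ we have $1\in T_P+T_Q$, so
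$\lambda_Q\in T_PT_Q$ and $L_PL_Q\lambda_Q\in(L_PT_P)(L_QT_Q)\subset V^2$.
This proves the inclusion. Applying it $k$ times, and using
$L_PT_P\subset V$, we get
\begin{equation}\label{local}
L_PV^k\subset L_P^{k+1}T_P^k+V^{k+1}\qquad (k\geq 0).
\end{equation}

Suppose now that $f\in W_k$ with $k<m$. By \eqref{division} and
\eqref{local},
$$f=\sum_{P\in X}L_P^{k+1}g_P+w,\qquad g_P\in T_P^k,\quad w\in W_{k+1}.$$
At a point $P\in X$, the polynomials $f$, $w$ and $L_Q^{k+1}$ for $Q\neq P$
all vanish to order at least $k+1$. Since $L_P(P)=1$, so does $g_P$. But
$\deg g_P\leq k$, so $g_P=0$. Thus $f=w\in W_{k+1}$, and by induction
$f\in W_m$.
\end{proof}

\section{The containment}

\begin{proof}[Proof of Theorem \ref{main}]
The containment is trivial for $m=0$, and also for $n=1$, where
$I^{(m)}=I^m$. Since $2^n\geq n+2$ for $n\geq 2$, we may assume that
$m\geq 1$ and $s\geq n+2$. Then there is $t\geq n+1$ with
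$$\binom tn<s\leq\binom{t+1}n.$$

Put $r=t+1-n$. The space of forms of degree $r$ has dimension
$\binom{t+1}n\geq s$, so $s$ general points impose independent conditions on
it. (Independence is an open condition. To achieve it, choose each point off
a hypersurface of degree $r$ through the preceding ones.) By Corollary
\ref{bound} with $k=nm$, for general points every nonzero form
$F\in I^{(nm)}$ has degree
$$d\geq (t+1)m=m(r+1)+(n-1)m.$$
As $F\in I^{(m)}$, Lemma \ref{interpolation} gives $F\in M^{(n-1)m}I^m$. This
proves the containment.

For very general points it holds for all $m$ at once. If $F$ is a nonzero
form of least degree in $I^{(m)}$, then
$F^n\in I^{(nm)}\subset M^{(n-1)m}I^m$. Comparing degrees, we obtain
$$n\,\alpha(I^{(m)})\geq m\bigl(\alpha(I)+n-1\bigr)$$
for every $m\geq 1$, which is the Chudnovsky Conjecture for $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHN}
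S. Bisui, E. Grifo, H. T. H\`a, T. T. Nguyen,
\emph{Chudnovsky's Conjecture and the stable Harbourne--Huneke containment},
arXiv:2004.11213.

\bibitem{BN}
S. Bisui, T. T. Nguyen,
\emph{Chudnovsky's Conjecture and the stable Harbourne--Huneke containment
for general points}, arXiv:2112.15260.

\bibitem{BH}
C. Bocci, B. Harbourne,
\emph{Comparing powers and symbolic powers of ideals},
J. Algebraic Geom. 19 (2010), 399--417.

\bibitem{Cha}
K. A. Chandler,
\emph{Regularity of the powers of an ideal},
Comm. Algebra 25 (1997), 3773--3776.

\bibitem{Chu}
G. V. Chudnovsky,
\emph{Singular points on complex hypersurfaces and multidimensional Schwarz
lemma}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80,
Progr. Math. 12, Birkh\"auser, 1981, 29--69.

\bibitem{Du}
M. Dumnicki,
\emph{Symbolic powers of ideals of generic points in $\PP^3$},
J. Pure Appl. Algebra 216 (2012), 1410--1417.

\bibitem{DT}
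M. Dumnicki, H. Tutaj-Gasi\'nska,
\emph{A containment result in $\PP^n$ and the Chudnovsky conjecture},
Proc. Amer. Math. Soc. 145 (2017), 3689--3694.

\bibitem{ELS}
L. Ein, R. Lazarsfeld, K. E. Smith,
\emph{Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. 144 (2001), 241--252.

\bibitem{FMX}
L. Fouli, P. Mantero, Y. Xie,
\emph{Chudnovsky's conjecture for very general points in $\PP^N_k$},
J. Algebra 498 (2018), 211--227.

\bibitem{GGP}
A. V. Geramita, A. Gimigliano, Y. Pitteloud,
\emph{Graded Betti numbers of some embedded rational $n$-folds},
Math. Ann. 301 (1995), 363--380.

\bibitem{HS}
H. T. H\`a, A. Sivakumar,
\emph{Polynomial interpolation and the Waldschmidt constant of points in
projective space}, arXiv:2608.16040.

\bibitem{HaHu}
B. Harbourne, C. Huneke,
\emph{Are symbolic powers highly evolved?},
J. Ramanujan Math. Soc. 28A (2013), 247--266.

\bibitem{HoHu}
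M. Hochster, C. Huneke,
\emph{Comparison of symbolic and ordinary powers of ideals},
Invent. Math. 147 (2002), 349--369.

\bibitem{Mal}
G. Malara,
\emph{From Demailly's inequality to Harbourne--Huneke containments for
general points}, arXiv:2610.08335.

\bibitem{PS}
P. Pokora, T. Szemberg,
\emph{Demailly's inequality for finite sets of points in positive
characteristic}, arXiv:2609.16337.

\end{thebibliography}

\end{document}
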